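\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\Zg}{\mathcal Z}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Homeo}{\mathrm{Homeo}^+}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{Floors, rooms, and the Eliashberg--Thurston theorem with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
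\maketitle

\begin{abstract}
We give a simpler proof of Massoni and Zung's Eliashberg--Thurston theorem for $C^0$-foliations of $3$-manifolds with boundary, in both its coarse and its fine form, and deduce their ziggurat intersection theorem. We fix finitely many plaques in advance and show that any plane field which is integrable near them, and tangent to them, can be brought close to the foliation by an isotopy along a transverse flow. The rest of the construction needs no estimates on tangent planes and is carried out with homeomorphisms of an interval.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

Eliashberg and Thurston \cite{ET} proved that a $C^2$-foliation of a closed $3$-manifold with no spherical leaf is a limit of positive and of negative contact structures. Bowden \cite{B} and Kazez--Roberts \cite{KR17} extended this to \textbf{$C^0$-foliations}, those with $C^1$ leaves and a continuous tangent plane field. Massoni \cite{M} showed how to pass from a pair of contact structures back to a foliation.

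Massoni and Zung \cite{MZ} recently carried both directions over to manifolds with boundary, in order to study the boundary slopes of foliations transverse to a flow. The hard direction for them is the approximation theorem, where one must keep the slope on the boundary from getting worse. Our purpose is to simplify its proof.

\subsection{Notation and conventions}

Throughout, $M$ is a compact, connected, oriented $3$-manifold whose boundary is a nonempty union of tori, and $I=[0,1]$. Foliations are cooriented and transverse to $\partial M$.

Given a $C^0$-foliation $\F$, we fix a smooth vector field $Z$ tangent to $\partial M$ and positively transverse to $\F$, and call its orbits \textbf{vertical}. A topological foliation is \textbf{horizontal} if its plaques in flow boxes of $Z$ are graphs of continuous functions. Two horizontal foliations are close if their plaques are uniformly close. A \textbf{vertical isotopy} preserves each orbit. Increasing maps of an interval form a convex set. Hence any holonomy across a vertical rectangle is realized by linear interpolation, and two horizontal foliations of the rectangle with the same holonomy are vertically isotopic.

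Boundaries of horizontal surfaces are oriented counterclockwise as seen from above. A positive (resp.\ negative) contact structure $\xi$ \textbf{dominates} a $C^0$-foliation of $\partial M$ if its characteristic foliation $\partial\xi$ has greater (resp.\ smaller) slope at every point. Reversing the orientation of $M$ exchanges the two cases.

Two foliations are \textbf{monotone equivalent} if they are related by finitely many isotopies, Denjoy blowups and blowdowns. A minimal set is of \textbf{$\T^2$-type} if, once its boundary circles are capped with disks, it has a neighborhood modeled on an irrational linear foliation of $\T^2\times I$, possibly with some leaves split open.

\subsection{Results}

The following are Theorems A, B and C of \cite{MZ}.

\begin{thmintro}[Approximation with boundary]\label{A}
Let $\F$ be a $C^0$-foliation of $M$ and let $\varepsilon>0$.
\begin{enumerate}
\item (Coarse) Suppose $\F$ is neither the foliation of $S^1\times D^2$ by disks nor a foliation of $\T^2\times I$ semiconjugate to an irrational linear one. Then there are a positive and a negative contact structure, both $\varepsilon$-close to $T\F$, each dominating a foliation monotone equivalent to $\partial\F$.
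\item (Fine) If $\F$ has no compact planar leaf and no minimal set of $\T^2$-type, the dominated foliations can be taken isotopic to $\partial\F$.
\end{enumerate}
\end{thmintro}

Now let $\Phi$ be a smooth, nonsingular, nonwandering flow tangent to $\partial M$.

\begin{thmintro}[Converse]\label{B}
Let $\xi_-$ and $\xi_+$ be a negative and a positive contact structure positively transverse to $\Phi$. Suppose both dominate a smooth foliation $\G$ of $\partial M$ transverse to $\Phi$. Then some $C^0$-foliation transverse to $\Phi$ has boundary semiconjugate to $\G$.
\end{thmintro}

Suppose further that the boundary tori are framed and that $\Phi$ is Reebless of slope $+\infty$ on each. Let $\Zg(\Phi)$, $\Zg^+(\Phi)$ and $\Zg^-(\Phi)$ be the sets of finite boundary multislopes of $C^0$-foliations, positive contact structures and negative contact structures positively transverse to $\Phi$.

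\begin{thmintro}[Ziggurat intersection]\label{C}
If $M$ is neither $S^1\times D^2$ nor $\T^2\times I$, then
\[\Zg(\Phi)=\Zg^-(\Phi)\cap\Zg^+(\Phi).\]
\end{thmintro}

\subsection{The method and earlier work}

The proofs in \cite{B,KR17,MZ} keep the tangent planes close to $T\F$ at every step. In \cite{MZ} this leads to manifolds with fences and windows, on which Bowden's smoothing argument is run again. The fine version needs a further construction, with drilled transversals and Diophantine approximation.

We give up this control and recover it once, at the end (Lemma~\ref{squash}). In between, foliations need only be topological, and modifications may be large as long as they keep finitely many plaques. This has three consequences.
\begin{itemize}
\item Contactness is created by one large shear, checked in a single inequality.
\item Smoothing and boundary control both reduce to approximating finitely many homeomorphisms of an interval.
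\item The minimal sets modeled on $\T^3$, which are the hardest case in \cite{MZ}, can simply be replaced by compact leaves.
\end{itemize}
Our proof of Theorem~\ref{A} assumes no form of the Eliashberg--Thurston theorem. It uses only classical foliation theory, chiefly the five facts listed in Section~\ref{prep}.

Several ingredients are borrowed. The plan of creating contactness near minimal sets and then spreading it is from \cite{ET}. Our rooms form a flow box decomposition in the sense of Kazez--Roberts, and Lemma~\ref{squash} is a nonintegrable version of their interpolation between nearby leaves \cite{KR19}. Describing contact structures by negative holonomy around cells goes back to \cite{Co,OS}. Isolating compact leaves and inserting holonomy by blowups follow \cite{B}. We sort minimal sets as in \cite{MZ}, using an argument of Gabai \cite{G}, and the treatment of spirals is also from \cite{MZ}. Passing to compact leaves is Tischler's idea, used for closed manifolds in \cite{KR17}.

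We claim nothing new for Theorem~\ref{B}. We include the reflection argument of \cite{MZ}, which rests on the closed case \cite{M}. In deducing Theorem~\ref{C}, we replace their mean curvature flow by a lemma on circle maps.

\subsection{Organization of the article}

Part~I reduces approximation to a topological condition. Part~II verifies that condition and proves Theorem~\ref{A}. Part~III proves Theorems~\ref{B} and~\ref{C}.

\part{Floors and rooms}

\section{Floors}

Write $\zeta=T\F$. Choose flow boxes $B_i=D_i\times I$ of $Z$, for $1\le i\le n$, where $D_i$ is a disk, or a half-disk if $B_i$ meets $\partial M$. Choose smooth functions $\chi_i\colon D_i\to[0,1]$ vanishing near the frontier of $D_i$. We require that every point of $M$ lie, for some $i$, over $\{\chi_i=1\}$ and strictly between two plaques that cross $B_i$ away from its top and bottom.

Given $\delta>0$, choose in each $B_i$ a finite \textbf{stack} of plaques, consecutive ones being $\delta$-close. We do this so that every point lies within some stack and over the corresponding set $\{\chi_i=1\}$, and so that the stacks stay a fixed distance from the tops and bottoms of the boxes. Taking the plaques on distinct leaves makes them disjoint. Replace them by disjoint smooth graphs that are $\delta$-close to them in the $C^1$ sense. These are the \textbf{floors}, and $S$ denotes their union.

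\begin{lem}[Squashing]\label{squash}
If $\delta$ is small enough, the following holds. Let $\xi$ be any smooth plane field transverse to $Z$ which, near $S$, is tangent to a foliation having the floors as plaques. Then a smooth vertical isotopy carries $\xi$ to a plane field $\varepsilon/2$-close to $\zeta$.
\end{lem}

\begin{proof}
Call a point \emph{good} if the plane field there is within $o(1)$ of $\zeta$, where $o(1)$ is a bound that tends to $0$ with $\delta$ and is independent of $\xi$. Points of the floors are good. We perform $n$ isotopies, carrying the floors along. The $i$th moves points by $O(\delta)$, takes good points to good points, and makes good every point of the $i$th stack lying over $\{\chi_i=1\}$. Since $n$ does not depend on $\delta$, this proves the lemma.

Consider the slab between two consecutive floors of the $i$th stack. At this stage it has thickness $O(\delta)$ and its two floors are good. Convex combinations of leaves of $\xi$ very near these floors give a smooth foliation of the slab which agrees with $\xi$ near the top and bottom and is within $o(1)$ of $\zeta$. Use it as the level sets of a coordinate $t\in I$. Then $\xi=\ker(dt-A)$, where $A$ vanishes for $t$ near $0$ and $1$.

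Let $\sigma$ be the vertical diffeomorphism $t\mapsto s(t)$, where $s$ is the identity near $0$ and $1$ and $s'$ is tiny on the support of $A$. It multiplies $A$ by $s'$, so $\sigma_*\xi$ is within $o(1)$ of $\zeta$ on the whole slab. Do this in every slab of the stack.

In the original coordinate $z$ of $B_i$, put $\Psi=(1-\chi_i)\,\id+\chi_i\sigma$. This is a vertical diffeomorphism of $M$ supported in the stack. Writing a plane as $dz=m$, with $m$ a covector on $D_i$, we have
\[
m_{\Psi_*\xi}(\Psi p)=(1-\chi_i)\,m_\xi(p)+\chi_i\,m_{\sigma_*\xi}(\sigma p)+\big(z(\sigma p)-z(p)\big)\,d\chi_i .
\]
The last term is $O(\delta)$ and $\zeta$ is uniformly continuous, so $\Psi$ has the required properties.
\end{proof}

Fix such a $\delta$. After a vertical isotopy, the floors are plaques of $\F$. From now on we only need to keep them so.

\section{Rooms}

Every orbit returns to $S$ in bounded time. Move the edges of the floors into general position. The points of $S$ that lie on an edge, or first return to one, then form a finite graph. Subdivide $S$ into small polygons along a larger graph.

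The orbit segments from a polygon $P$ to their first return sweep out a box $P\times I$, which we call a \textbf{room}. Its side $\partial P\times I$ is tiled by vertical rectangles with top and bottom in $S$, each of which lies in $\partial M$ or is shared with one other room. These are the \textbf{walls}.

\begin{defn}
A \textbf{hole} is a vertical box $D^2\times J$ in the interior of a room; holes in the same room must lie over disjoint disks. A \textbf{punctured foliation} is a horizontal foliation of the complement of finitely many holes such that
\begin{itemize}
\item the floors, and the tops and bottoms of the holes, are plaques;
\item the counterclockwise holonomy around each hole is $\le\id$.
\end{itemize}
A point on the side of a hole is \textbf{slack} if this holonomy moves it.
\end{defn}

\begin{prop}\label{main}
Let $\E$ be a punctured foliation in which every leaf contains a slack point. Let $\G$ be a horizontal foliation of $\partial M$ close enough to $\partial\E$. Then some positive contact structure $\varepsilon$-close to $\zeta$ dominates a $C^0$-foliation vertically isotopic to $\G$.
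\end{prop}

\begin{proof}
After a vertical isotopy, $\E$ is a smooth product on a neighborhood $U$ of $S$.

\step{Step 1: wall maps and chains.}
On each wall $e$, the foliation gives a homeomorphism $h_e$ from one vertical edge to the other. Walls in $\partial M$ are crossed counterclockwise. Fix a compact interval $K_e$ in the interior of the domain of $h_e$, so large that the leaves of $e$ starting outside its interior stay in $U$.

We will change the wall maps away from their endpoints. Any system of wall maps foliates the side of each room $F$ by \textbf{circles} and \textbf{spirals}, and defines a counterclockwise holonomy $H_F$. Call the system \textbf{descending} if $H_F\le\id$ for all $F$. We use the following observation twice.
\begin{itemize}
\item[$(*)$] Suppose $H_F\le\id$, and change the wall maps slightly on a compact set of points lying on spirals of $F$. Then still $H_F\le\id$, and $F$ has the same circles.
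\end{itemize}
Indeed, $\id-H_F$ has a positive lower bound on the points affected.

For the system given by $\E$, the map $H_F$ is a product of conjugates of the holonomies of the holes in $F$. So the system is descending. Moreover, a fixed point of $H_F$ is fixed by each factor, so a circle bounds a piece of leaf in $F$ without slack points.

A leaf stays connected when the floors in it are removed. So from any circle other than the top or bottom of a room, we can travel in its leaf to a slack point while avoiding floors and vertical edges. This gives a \textbf{chain} $\ell_0,\dots,\ell_k$. Here $\ell_0$ is the given circle, $\ell_j$ is a leaf of the side of a room $F_j$, only $\ell_k$ is a spiral, and $\ell_{j-1}$ and $\ell_j$ share an arc across the interior of a wall $e_j$.

\step{Step 2: removing circles.}
We now destroy every circle that crosses a wall $e$ through $K_e$, keeping the system descending and creating no new circles.

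Take such a circle $\ell_0$ and a chain. Choose small open intervals $V_k,\dots,V_1$, in this order, with $V_j$ in the range of $h_{e_j}$ and containing the end of the shared arc. We require that $\overline V_k$ lie on spirals of $F_k$, and that for $j<k$ every circle of $F_j$ meeting $\overline V_j$ also meet $V_{j+1}$.

For $j=k,\dots,1$ in turn, postcompose $h_{e_j}$ with a diffeomorphism close to the identity that moves exactly the points of $V_j$, in the direction that lowers $H_{F_{j-1}}$. This destroys the circles of $F_{j-1}$ meeting $V_j$ and leaves its other circles alone. It raises $H_{F_j}$, but harmlessly by $(*)$, because by then $\overline V_j$ lies on spirals of $F_j$.

This procedure destroys all circles near $\ell_0$. The same intervals serve for any descending system whose circles are among the original ones, so by compactness finitely many repetitions suffice. Each $h_e$ is still smooth outside a compact subset of the interior of $K_e$, and the boundary wall maps are unchanged.

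\step{Step 3: a smooth confoliation.}
A small vertical isotopy makes $\G$ agree with $\partial\E$ on $U\cap\partial M$, after a slight fixed shrinking of $U$. Its wall maps $g_e$ are then close to $h_e$ and differ from them only inside $K_e$. Replace every $h_e$ by a nearby diffeomorphism $k_e$ that equals $h_e$ outside $K_e$, choosing $k_e\ge g_e$ on boundary walls. By Step~2 and $(*)$, the system $(k_e)$ is descending, and its circles are among the original ones.

Extend the smooth foliation near $S$ over a neighborhood of the vertical edges, and then over a neighborhood of the walls, with holonomies $k_e$. In each room, a smooth box $D^2\times I$ remains to be filled. Its holonomy $H$ is $\le\id$ and is the identity near the endpoints. In suitable cylindrical coordinates with vertical $z$-lines, the foliation near its boundary is the linear interpolation from $\id$ to $H$. That is, it is given by $dz=a(\theta,z)\,d\theta$, with $a\le0$ and with $a=0$ near the top and bottom.

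Fill the box with the kernel of $dz-\rho(r)\,a\,d\theta$, where $\rho$ is nondecreasing, equal to $0$ near $r=0$ and to $1$ near $r=1$. This form $\alpha$ satisfies
\[\alpha\wedge d\alpha=-\rho'a\,dr\wedge d\theta\wedge dz\ge0 .\]
We obtain a smooth positive confoliation $\xi_0$ on $M$ transverse to $Z$.

Every point is joined to the region where $\xi_0$ is contact by a path tangent to $\xi_0$. Indeed, leave the floor if the point is on one, move to the side of a room, follow a chain to a spiral, follow the spiral to a point where $a<0$, and move radially inward.

On a boundary wall, take coordinates $(x,z)$ in which the leaves of $\partial\xi_0$ are the lines $z=\mathrm{const}$. Consider the curves
\[z=z_0+\lambda(x)\big(k_e^{-1}g_e(z_0)-z_0\big),\]
where $\lambda$ is smooth and nondecreasing, equal to $0$ near one edge and to $1$ near the other. They fit together to a $C^0$-foliation $\G'$ which is nowhere steeper than $\partial\xi_0$. It has wall maps $g_e$, so it is vertically isotopic to $\G$.

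Apply Lemma~\ref{squash} to $\xi_0$, carrying $\G'$ along. Now $\xi_0$ is $\varepsilon/2$-close to $\zeta$.

\step{Step 4: a linear perturbation.}
Let $\xi_0=\ker\alpha$ with $\alpha(Z)>0$. Put $C=\{\alpha\wedge d\alpha=0\}$ and $L(\beta)=\alpha\wedge d\beta+\beta\wedge d\alpha$. Call a $1$-form $\beta$ \emph{admissible} if $L(\beta)\ge0$ on $C$ and $\beta\le0$ on the oriented leaves of $\partial\xi_0$. We claim that for each point $p$ some admissible $\beta$ satisfies strictly whichever of these inequalities apply at $p$.

Join $p$ to the contact region by a sequence of short arcs tangent to $\xi_0$, meeting $\partial M$ at most at $p$ and transversely there. We induct on their number. Near the first arc, from $p$ to $q$, take positively oriented coordinates in which the arc runs along the $y$-axis in the positive direction and $\alpha=f\,(dz-a\,dx)$ with $f>0$. If $p\in\partial M$, we take $M=\{y\ge0\}$, so that $\partial_x$ points counterclockwise along $\partial M$. For $\beta=-fb\,dx$ we compute
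\[L(\beta)=f^2\,\partial_yb\;dx\wedge dy\wedge dz .\]
Choose $b\ge0$ supported near the arc, with $b>0$ and $\partial_yb>0$ at $p$, and with $\partial_yb\ge0$ outside a small neighborhood of $q$. If $q\notin C$ we are done. Otherwise, add a large multiple of the form obtained by induction for $q$. This proves the claim.

A finite sum of such forms is a $\beta$ for which both inequalities are strict everywhere they apply. For small $t>0$, the kernel of $\alpha+t\beta$ is then a positive contact structure $\varepsilon$-close to $\zeta$. Its boundary is everywhere steeper than $\partial\xi_0$, so it dominates $\G'$.
\end{proof}

\begin{rem}\label{smooth}
If the maps $g_e$ are smooth, we may take $k_e=g_e$. The dominated foliation $\G'=\partial\xi_0$ is then smooth.
\end{rem}

\part{From foliations to contact structures}

\section{Preparing the minimal sets}\label{prep}

We use the following classical facts about cooriented topological foliations. The versions with boundary follow by doubling.
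\begin{enumerate}[label=(F\arabic*)]
\item If a compact connected $3$-manifold is foliated, with boundary made of tangent and transverse pieces, and one leaf is a disk or a sphere, then the foliation is a fibration (Reeb stability; see \cite{CC}).
\item There are finitely many exceptional minimal sets. The union of the compact leaves is closed. It lies in finitely many vertical products $\Sigma\times[0,c]$, $c\ge0$, which have disjoint interiors and are bounded by compact leaves \cite[Lemma~2.13 and Section~8]{B}.
\item Any leaf $L$ can be blown up to $L\times I$, with a vertical collapsing map arbitrarily close to the identity. The product can be foliated by the suspension of any representation $\pi_1L\to\Homeo(I)$ \cite{D,KR19}. After a small vertical isotopy, the floors are again plaques.
\item The completion of the complement of an exceptional minimal set is the union of a compact piece $K$, which may be taken arbitrarily large, and a vertical product $E\times I$, glued along vertical faces \cite{D,CC}.
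\item If a foliation of a closed manifold has no holonomy, its lift to the universal cover is a product foliation with leaf space $\R$; see \cite[Chapter~VIII]{HH} and \cite{Im,Li}.
\end{enumerate}

We treat the two parts of Theorem~\ref{A} together. For a leaf $L$, let $L^\bullet$ denote
\begin{itemize}
\item in the coarse case, the interior of $L$;
\item in the fine case, the interior of $L$ after its boundary circles are capped with disks.
\end{itemize}
Call a minimal set \textbf{rich} if it has a leaf with $L^\bullet$ not simply connected. Call it \textbf{spiraling} if it contains a nonclosed leaf of $\partial\F$ on a torus that also carries a closed leaf. By (F1) and the hypotheses, every compact leaf is rich.

We change $\partial\F$ only by the following \textbf{moves}: vertical isotopy; blowup of countably many leaves; and refoliation of an annulus that is bounded by closed leaves and fibered by vertical segments. In the fine case, all newly foliated strips and annuli must be products. Moves are monotone equivalences. In the fine case more is true.

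\begin{lem}\label{closure}
In the fine case, a foliation obtained from $\partial\F$ by moves is a limit of foliations vertically isotopic to $\partial\F$.
\end{lem}

\begin{proof}
This relation is transitive, and a countable blowup is a limit of finite ones. So it suffices to treat one annulus or one leaf.

If an annulus has holonomy $g\in\Homeo(I)$, put $\phi_n=\frac1n\sum_{j<n}g^j$. Then $|\phi_ng\phi_n^{-1}-\id|\le1/n$, so the product foliation is such a limit.

If a closed leaf has holonomy $g$, fixing $0$, put $\phi_n=\id+\frac1n\sum_{j<n}\theta_n\circ g^j$. Here $\theta_n$ is continuous and nondecreasing, and rises from $0$ to $1$ so close to the origin that all the terms of the sum are locally constant outside $(-1/n,1/n)$. The average changes by at most $1/n$ when precomposed with $g$. Hence $\phi_ng\phi_n^{-1}$ converges to $g$ with an interval of fixed points inserted at $0$.

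For a nonclosed leaf, widen thin product bands around longer and longer compact arcs of it.
\end{proof}

\begin{lem}\label{minimal}
We can modify $\F$, keeping the floors and changing $\partial\F$ only by moves, so that it has finitely many minimal sets, each is rich or spiraling, and every compact leaf is rich.
\end{lem}

\begin{proof}
\step{Step 1: a model for the other minimal sets.}
Let $\Lambda$ be neither rich nor spiraling. Splitting a leaf open if $\Lambda=M$, we may assume it is exceptional. On each boundary torus that it meets, $\Lambda$ consists either of circles or of lines, and in the second case the torus has no closed leaf.

Take $K$ and $E$ from (F4), with $K$ large. We can keep the faces between $K$ and $E\times I$ away from $\partial M$. To do so, add to $K$ the annuli of $\partial M\setminus\Lambda$ that it meets, and remove from it a collar of the strips of $\partial M\setminus\Lambda$, which are fibered by vertical segments. Next, add to $K$ all compact components of $E\times I$. Each component of the horizontal boundary of $K$ now gives a disk in its plane $L^\bullet$, since an inner boundary curve would enclose a compact component of $E$.

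Let $N=\Lambda\cup(E\times I)$. It meets $\partial M$ in the tori containing lines of $\Lambda$ and in vertical annuli bounded by circles of $\Lambda$. Glue $D^2\times I$ to each of these annuli. Apart from the tori, the boundary now consists of spheres, each made of two horizontal disks and a vertical annulus. Fill these with $D^2\times I$ too, and call the result $M'$. The capped leaves of $\Lambda$ extend, by products in the gaps, to a horizontal foliation $\F'$ of $M'$ with noncompact, simply connected leaves.

The double of $\F'$ has no holonomy, because folding sends a leafwise loop to a loop with the same holonomy. By (F5), the universal cover of $M'$ is the product of a leaf with $\R$. The action of $\pi_1M'$ on $\R$ is free, as the leaves are simply connected. By H\"older's theorem, $\pi_1M'$ is abelian and there is an invariant transverse measure; its support is $\Lambda$. Since $M'$ is irreducible with incompressible boundary, it is $\T^3$ or $\T^2\times I$.

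\step{Step 2: the excluded cases.}
Suppose $M'\cong\T^2\times I$. Each of the two boundary planes of the universal cover meets an invariant interval of leaves, hence all of them, and meets each once. So the leaves are strips and $\F'$ is the product of an irrational foliation with $I$. Thus $\Lambda$ is of $\T^2$-type, which is excluded in the fine case.

In the coarse case nothing was capped, and by (F1) each component of $K$ is a foliated product $D^2\times I$. So $(M,\F)\cong(M',\F')$. As $\partial M\neq\emptyset$, this is the excluded foliation of $\T^2\times I$. Only the fine case with $M'\cong\T^3$ remains.

\step{Step 3: replacing $\Lambda$ by compact leaves.}
Since $\Lambda$ is nowhere dense, after a vertical isotopy it misses the floors. Take $K$ to contain them. Then $N$ is a fibered neighborhood of a branched surface that fully carries $\Lambda$. The transverse measure is a positive solution of the branch equations, so there is a positive integral solution. Doubling it gives a compact surface $\Sigma\subset N$, transverse to $Z$, that contains the horizontal boundary of $N$ and cuts $N$ into vertical products.

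No component of $\Sigma$ caps off to a sphere in $M'$. A lift of such a sphere would bound a compact region trapping the vertical flow in forward or backward time, whereas the projection to the leaf space $\R$ strictly increases along that flow. The base of each product is a component of $\Sigma$ minus some (punctured) disks, so it has positive genus.

Every $f\in\Homeo(I)$ is conjugate to $f^2$, and so is a commutator. Hence each product can be foliated so as to match $\F$ along $K$ and have trivial holonomy along $\partial M$. Make this replacement, which changes $\partial\F$ by moves.

A new minimal set that meets $N$ contains either a component of $\Sigma$ or a copy of one of the bases, because the top point of its intersection with a fiber of a product is fixed by all holonomies of that product. So it is rich. The other minimal sets are old ones. By (F2), finitely many repetitions leave only rich and spiraling minimal sets, and the compact leaves are still rich.

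\step{Step 4: isolating compact leaves.}
We may assume that no floor lies in the interior of a product $\Sigma\times[0,c]$ from (F2). If a floor lies on a compact leaf, subdivide along that leaf; otherwise discard the gap between compact leaves that contains it.

Choose a nonzero homomorphism $\phi\colon\pi_1\Sigma^\bullet\to\Z$ and $u\in\Homeo(I)$ with no interior fixed point. Refoliate the product by the suspension of $\gamma\mapsto u^{\phi(\gamma)}$. This changes $\partial\F$ by moves, and all interior leaves accumulate on the boundary of the product. Only finitely many minimal sets remain.
\end{proof}

\section{Creating slack}

A \textbf{ribbon} is an embedded vertical rectangle foliated as a product. To \textbf{shear} along it by a homeomorphism $\psi$ is to cut along it and reglue the leaves by $\psi$, spreading the change over a thin neighborhood. If both ends of the ribbon lie on holes or on $\partial M$, the result is again a horizontal foliation outside the holes.

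\begin{constr}[One large shear]\label{shear}
Suppose a vertical annulus disjoint from the floors has holonomy $h$ mapping a segment $J=[c,d]$ into its interior. Remove a thin hole around $J$, placed off the walls. The leaves that start on $J$ and go once around the annulus form a ribbon with both ends on the hole, one along $J$ and the other along $h(J)$.

Choose $\psi\in\Homeo(J)$ with $\psi>\id$ on $(c,d)$ and $\psi(h(c))>h(d)$. Extend $h\psi h^{-1}$ by the identity outside $h(J)$. Then
\[h\psi h^{-1}<\psi\quad\text{on }(c,d).\]
Indeed, on $h(J)$ the left side is at most $h(d)$ and the right side is greater than $h(d)$.

A loop around the hole crosses the ribbon at both ends, in opposite directions. So shearing by $\psi$ or by $\psi^{-1}$, whichever has the right sign, makes the holonomy of the hole $<\id$ on all of $(c,d)$. Every leaf that meets the interior of the ribbon then runs along it to a slack point.
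\end{constr}

To find such annuli we insert holonomy. Allowing one hole lets us do this along any simple closed curve, essential or not.

\begin{lem}\label{rep}
Let $c$ be a simple closed curve in a leaf $L$ with $L^\bullet\not\cong S^2$. For any $q$ in a suitable component of $L\setminus c$, there is a representation $\pi_1(L^\bullet\setminus\{q\})\to\Homeo(I)$ that is nontrivial on $c$ and is $\le\id$ on the counterclockwise loop around $q$.
\end{lem}

\begin{proof}
Identify $I$ with $[-\infty,\infty]$. If $c$ is nonseparating, translate by the intersection number with a dual curve. Otherwise one side of $c$ contains an end of $L^\bullet$ or a handle. Take $q$ on the other side, and draw an arc from $q$ to that end or to the boundary of that handle, crossing $c$ once. Translate by the intersection number with this arc, with the sign that makes the loop around $q$ descend. This extends over the handle, since $x\mapsto x\pm1$ is the commutator of $x\mapsto2x$ with itself.
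\end{proof}

Here ``itself'' means the translation: with $A(x)=2x$ and $B(x)=x\pm1$, one has $ABA^{-1}B^{-1}=B$.

\begin{proof}[Proof of Theorem~\ref{A}]
It suffices to construct the positive contact structure. Choose floors and rooms, and apply Lemma~\ref{minimal}.

\step{Step 1: transversals.}
Each rich minimal set has a leaf $L$ with a simple closed curve $\gamma$ and a homomorphism $\phi\colon\pi_1L^\bullet\to\Z$ satisfying $\phi(\gamma)=1$. We may take $\gamma$ in the interior of $L$ and off the floors. Let $A$ be a thin vertical annulus through $\gamma$, with holonomy $h$ defined on a segment $[a,b]$ that has $0\in\gamma$ in its interior.

For each remaining minimal set, choose a short vertical segment in $\partial M$ through one of its spiraling boundary leaves, meeting each leaf of $\partial\F$ at most once.

All these annuli and segments can be taken disjoint from each other and from the floors. Every leaf has a minimal set in its closure, so it crosses the interior of one of the segments or one of the intervals $(a,b)$.

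\step{Step 2: blowups.}
For each annulus, blow up $L$ with the representation $u^{\phi(\cdot)}$, where $u-\id$ takes the signs $+,-,+$ in this order. If $h(b)=b$, also blow up the leaf through $b$, using Lemma~\ref{rep} for the closed curve of $A$ at height $b$. The point $q$ is chosen generically, off the floors and annuli, and the part of the inserted product over a small disk around $q$ becomes a hole. Do the same at $a$. If a leaf is used several times, insert several products one above another.

We obtain a punctured foliation. Its boundary differs from $\partial\F$ by moves, since in the fine case all the representations are trivial on boundary circles.

The new holonomy along $A$ moves some point $a'$ lying over $a$ and some point $b'$ lying over $b$. By the choice of $u$, there are points $m'<m$ over $0$ such that it moves $a'$ and $m$ in opposite directions, and likewise $m'$ and $b'$. So each of $[a',m]$ and $[m',b']$ is mapped into its interior by the holonomy or by its inverse. Their interiors cover everything over $(a,b)$.

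\step{Step 3: shears.}
Apply Construction~\ref{shear} to these two intervals, on two parallel copies of $A$.

Join each segment in $\partial M$ to a nearby new hole by a short ribbon. Shear along it so that the holonomy of the hole is $<\id$ except at the endpoints. This changes the boundary foliation only by a vertical isotopy, given by applying the shear along the forward half-leaves issuing from the segment. These half-leaves never return to the segment, and the band they form becomes arbitrarily thin as it approaches a closed leaf, so the isotopy is continuous.

\step{Step 4: conclusion.}
Let $\E$ be the resulting punctured foliation. By Steps 1 and 2, every leaf enters one of the sheared ribbons, and so contains a slack point. Also, $\partial\E$ is obtained from the original $\partial\F$ by moves.

In the coarse case, apply Proposition~\ref{main} with $\G=\partial\E$. In the fine case, Lemma~\ref{closure} provides foliations $\G$ isotopic to $\partial\F$ and arbitrarily close to $\partial\E$; apply Proposition~\ref{main} to one of these.
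\end{proof}

\part{Back to foliations, and ziggurats}

In this part $Z$ is the generator of $\Phi$.

\section{The converse}

As in \cite{MZ}, we reduce to the following result on closed manifolds.

\begin{thm}[{\cite[Theorems A, C and Remark 0.7]{M}, \cite[Theorem 7.2 and its proof]{BI}}]\label{closed}
Let $\xi_-$ and $\xi_+$ be a negative and a positive contact structure on a closed oriented $3$-manifold. Suppose that through every point there is a loop positively transverse to both.
\begin{enumerate}
\item There is a smooth vector field $X\in\xi_-\cap\xi_+$, vanishing exactly where $\xi_-=\xi_+$, under whose flow both structures converge uniformly to a continuous plane field $\eta$. Any vector positively transverse to both structures is transverse to $\eta$.
\item Let $Y$ be a smooth vector field transverse to $\eta$. There are $C^0$-foliations with tangent planes arbitrarily close to $\eta$, each with a continuous surjection of the manifold that is arbitrarily close to the identity, is monotone along the orbits of $Y$, and immerses each leaf onto a surface tangent to $\eta$.
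\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{B}]
Near $\partial M$ the line field $\xi_-\cap\xi_+$ is transverse to the boundary. Use it to define a collar coordinate $r\le0$. Take $1$-forms $\alpha,\beta$ on $\partial M$ with $\ker\alpha=T\G$, $\alpha(Z)>0$, $\beta(Z)=0$, and $\beta>0$ on the oriented leaves of $\G$. Then $\xi_\pm=\ker(\alpha-m_\pm\beta)$ for functions $m_\pm$ on the collar. The contact conditions read $\pm\partial_rm_\pm<0$, and domination reads $\pm m_\pm>0$ at $r=0$.

Change $m_\pm$ in a thin collar, keeping them strictly monotone in $r$, so that $m_\pm=\mp r$ near $r=0$. Transversality to $\Phi$ persists because $\beta(Z)=O(r)$. On the double of $M$, each of $\xi_\pm$ now glues smoothly to the mirror image of the other. The resulting pair is positively transverse to the doubled flow, which is nonwandering and has a continuous generator. Almost closed orbits can be closed up transversely to both structures, so Theorem~\ref{closed} applies.

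Near $\partial M$, the field $X$ is a multiple of $\partial_r$ vanishing only at $r=0$. There its flow preserves $\xi_\pm=\R\partial_r\oplus T\G$, so $\eta$ equals this plane at $r=0$. Since $\eta$ is continuous, contains $X$ and is invariant under its flow, $\eta=\R\partial_r\oplus T\G$ throughout a collar.

Take $Y$ tangent to $\partial M$, and restrict a close enough approximating foliation to $M$. It is transverse to $\Phi$, and the surjection restricts to a semiconjugacy from its boundary to $\G$.
\end{proof}

\section{The intersection theorem}

\begin{lem}\label{twist}
Let $\xi$ be a positive contact structure transverse to $\Phi$, and $\mathcal H$ a smooth horizontal foliation of $\partial M$. Suppose $\mathcal H$ is nowhere steeper than $\partial\xi$, or is $C^\infty$-close to it, or is its image under a smooth vertical isotopy. Then $\mathcal H$ is the boundary of a positive contact structure transverse to $\Phi$. The mirror statement holds for negative contact structures.
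\end{lem}

\begin{proof}
For the first case, write $\xi=\ker(\alpha-m\beta)$ in a collar as above, and lower $m$ near $r=0$ keeping $\partial_rm<0$. The second case holds because the contact condition is open.

In the third case, the diffeomorphism of $\partial M$ is $p\mapsto\Phi^{\tau(p)}(p)$ with $1+Z\tau>0$. Extend $\tau$ to a collar and multiply it by a cutoff $\lambda(r)$ with $r\lambda'(r)$ small. Since $Zr=O(r)$, the inequality persists. We get a vertical diffeomorphism of $M$, which we apply to $\xi$.
\end{proof}

On each boundary torus, fix a closed orbit $c$ of $\Phi$. A horizontal foliation of finite slope has a return map to $c$. We lift it to a homeomorphism of $\R$ commuting with the unit translation, whose translation number is the slope. All circle maps below are lifted in this way.

\begin{lem}\label{circle}
Let $\mathcal H$ be a smooth horizontal foliation of a boundary torus, with finite slope and return map $f$.
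\begin{enumerate}
\item Any other such foliation with a smoothly conjugate return map is the image of $\mathcal H$ under a smooth vertical isotopy.
\item Any diffeomorphism $g\le f$ is the return map of a smooth horizontal foliation nowhere steeper than $\mathcal H$.
\item Let $f_-$ and $f_+$ have the same translation number, and let $f_-'<f_-$ and $f_+'>f_+$. Then $\phi f'_-\phi^{-1}<f'_+$ for some diffeomorphism $\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the universal cover, every leaf crosses every orbit exactly once. So the conjugacy between the two leaf spaces defines an equivariant vertical diffeomorphism.

(2) Cut along $c$ and take coordinates $(x,z)\in I\times S^1$ in which $\mathcal H$ is $z=\mathrm{const}$. Use the leaves $z=z_0+\lambda(x)(f^{-1}g(z_0)-z_0)$, where $\lambda$ rises from $0$ to $1$ inside $(0,1)$ and $x\lambda'(x)$ is small. They are transverse to $Z$, whose $\partial_x$-component is $O(x)$.

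(3) Put $\pi(x)=\sup_{k\ge0}f_+^{-k}f_-^k(x)$. This is finite because the translation numbers agree. It is nondecreasing, commutes with the unit translation, and satisfies $\pi f_-\le f_+\pi$. For $\kappa>0$, choose a diffeomorphism $\phi$ with $\pi(x-\kappa)-\kappa\le\phi(x)\le\pi(x+\kappa)+\kappa$. If $\kappa$ is small, then
\[
\phi f'_-(x)\le\pi f_-(x-\kappa)+\kappa\le f_+\big(\phi(x)+\kappa\big)+\kappa<f'_+\phi(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $s\in\Zg(\Phi)$ be realized by $\F$, and run the coarse case of the proof of Theorem~\ref{A}. The foliation $\partial\E$ has multislope $s$. Near it, the slopes are finite and depend continuously and monotonically on the boundary wall maps. Approximate those maps by diffeomorphisms from below and from above, changing them only in the intervals $K_e$. On each torus, some convex combination $(g_e)$ of the two approximations has exactly the required slope.

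By Proposition~\ref{main} and Remark~\ref{smooth}, a positive contact structure transverse to $\Phi$ dominates a smooth horizontal foliation of multislope $s$. By Lemma~\ref{twist}, $s\in\Zg^+(\Phi)$. Symmetrically, $s\in\Zg^-(\Phi)$.

Conversely, let $\xi_\pm$ both have multislope $s$. Work on one torus at a time, with return maps $f_\pm$. By Lemma~\ref{twist} we may raise $\partial\xi_+$ and lower $\partial\xi_-$ slightly, obtaining return maps $f'_+>f_+$ and $f'_-<f_-$. Take $\phi$ from Lemma~\ref{circle}(3). Some convex combination $g$ of $\phi f'_-\phi^{-1}$ and $f'_+$ has the same translation number as $f_\pm$.

By Lemma~\ref{circle}(2), there is a foliation $\G$ with return map $g$ that is nowhere steeper than $\partial\xi_+$. Likewise there is a foliation $\mathcal H$ with return map $\phi f'_-\phi^{-1}$ that is nowhere steeper than $\G$. By Lemmas~\ref{circle}(1) and~\ref{twist}, we may assume $\partial\xi_-=\mathcal H$. After one more small perturbation, both $\xi_\pm$ dominate $\G$. Theorem~\ref{B} now gives a foliation of multislope $s$ transverse to $\Phi$.
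\end{proof}

\begin{rem}
By Lemmas~\ref{twist} and~\ref{circle}(2), $\Zg^+(\Phi)$ is closed under decreasing coordinates and $\Zg^-(\Phi)$ under increasing them. So, as in \cite{MZ}, Theorem~\ref{C} shows that $\Zg(\Phi)$ contains the box $[r,s]$ whenever it contains $r\le s$.
\end{rem}

\end{document}
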